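\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{{\cal F}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large The square of the Hesse potential, the $c$-map\\
and the rigidity of BPS solutions}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that, in suitable symplectically covariant variables, the metric
of the temporal $c$-map depends linearly on the square of the Hesse
potential. Its connection and curvature are then given by the third and
fourth derivatives of this function.

We use this to answer a question of Mohaupt and Vaughan about the totally
geodesic, totally isotropic submanifolds which generate extremal solutions.
For a generic prepotential with $n$ vector multiplets, every non-BPS
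submanifold on which the four-dimensional scalars vary is a single
geodesic, whereas the BPS submanifolds have dimension $2n+2$. For $n=1$ a
non-BPS submanifold of maximal dimension exists if and only if the
prepotential is quadratic or cubic. For $n\geq2$ there are further
exceptional models, which depend on an arbitrary holomorphic function of
$n-1$ variables.
\end{abstract}

\tableofcontents

\section{Introduction}

Stationary solutions of ${\cal N}=2$ supergravity with $n$ vector
multiplets are governed by a three-dimensional sigma model coupled to
gravity \cite{BMG}. Its target $\bar Q$ has dimension $4n+4$ and split
signature, and is obtained from the special K\"ahler manifold by the
temporal version of the $c$-map \cite{CFG,FS}. If a submanifold
$L\subset\bar Q$ is totally geodesic and totally isotropic, then every
harmonic map from flat space into $L$ solves the field equations. This is
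the standard source of multi-centered extremal solutions, and one would
like to know which $L$ exist.

\subsection{The $c$-map in real coordinates}

Mohaupt and Vaughan \cite{MV} expressed the metric of $\bar Q$ through the
Hesse potential $H$, as a degenerate tensor on a circle bundle
$\hat Q\to\bar Q$. The Levi-Civita connection was computed in \cite{CDMV},
where $\bar Q$ was proved to be para-quaternionic K\"ahler. Curvature
formulae for the spatial $c$-map can be found in \cite{dWVVP,CST}.

The formula of \cite{MV} is non-linear in $H$. Our first result is that it
becomes linear in $P=H^2$ after a field redefinition, see
(\ref{normal}). The new variables include the twistor coordinates which
are constant on BPS solutions \cite{NPV}. The resulting expression is an
analogue of Pleba\'nski's second heavenly form \cite{Pleb}, whose
four-dimensional versions with a cosmological constant were recently
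studied in \cite{DM,Moy}.

\subsection{Non-BPS solutions}

Every $\bar Q$ contains BPS submanifolds, which have the maximal
dimension $2n+2$. For prepotentials $f(Y^1,\ldots,Y^n)/Y^0$, axion-free
non-BPS submanifolds of dimension $n+1$ were found in \cite{MV}, and the
authors asked whether such a drop in dimension is generic for
non-symmetric targets. Larger non-BPS systems are known in special
models. For symmetric spaces they come from nilpotent subalgebras
\cite{GLP,BR,BK}, and cubic prepotentials admit the almost-BPS system
\cite{GK}. We are not aware of any earlier result which excludes such
systems for general prepotentials.

We prove two. In section \ref{Sec:Generic} we show that for a generic
prepotential a non-BPS submanifold is one-dimensional, unless the
four-dimensional scalars are constant on it, in which case its dimension
is at most two. Thus the drop is generic, and it is much larger than in
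the examples of \cite{MV}. That generic Riemannian metrics have no
non-trivial totally geodesic submanifolds is known \cite{MW}, and
counting jets is an established method for statements of this type
\cite{KM}. These theorems do not apply to $c$-map metrics, which have
special holonomy and always contain large totally geodesic submanifolds.

In section \ref{Sec:Max} we turn to submanifolds of maximal dimension. We
determine all models with $n=1$ which admit a non-BPS one, and we
construct an infinite-dimensional family of such models for each $n\geq2$.
All our considerations are local.

\section{Review of the $c$-map in real coordinates}

We follow the conventions of \cite{MV}. The prepotential is
$F=(Y^0)^2\cF(z)$, where $z^i=Y^i/Y^0$, $i=1,\ldots,n$, and $n\geq1$. We
work where the special K\"ahler metric $\bar g$ is defined and positive.
The special real coordinates $q=\Re(Y^I,F_I)$ take values in
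$V=\mathbb R^{2n+2}$, with symplectic product
$\la u,v\ra=u^Iv_I-u_Iv^I$. Primes denote derivatives of functions on $V$,
regarded as multilinear forms. A subscript $u\in V$ on an
endomorphism denotes its derivative along $u$.

The Hesse potential $H(q)<0$ is the Legendre transform of $2\Im F$. It is
homogeneous of degree two, does not depend on the phase of $Y$, and
satisfies
\begin{equation}
H''(u,v)=2\la u,Jv\ra\;,\qquad J^2=-1\;,\qquad Jq=\Im(Y^I,F_I)\;,\qquad
H=\la q,Jq\ra\;.
\end{equation}
The complex structure $J$ depends only on $z$, and $dz(Ju)=-i\,dz(u)$. We
decompose $V=V_0\oplus V_\perp$, where $V_0={\rm span}(q,Jq)=\ker dz$ and
$V_\perp$ is its symplectic complement. To first order a change $\delta F$
changes a Legendre transform by $\delta H=2\Im\delta F$. Hence for $j\geq3$
\begin{equation}\label{top}
H^{(j)}(u_1,\ldots,u_j)=2\Im\left[(Y^0)^2\cF^{(j)}
\big(dz(u_1),\ldots,dz(u_j)\big)\right]+\ldots\;,
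\end{equation}
where the omitted terms depend on the $(j-1)$-jet of $\cF$.

The bundle $\hat Q$ has coordinates $(q,\hat q,\tilde\phi)$, and $U(1)$
acts by $\delta q=Jq$. Set $\tilde H=-\frac12\log(-2H)$ and
$\nu=\frac12d\tilde\phi+\la\hat q,d\hat q\ra$. The main formula of
\cite{MV} states that the metric of $\bar Q$ pulls back to
\begin{equation}\label{MVmetric}
g=\tilde H''(dq,dq)-\tilde H''(d\hat q,d\hat q)
+\frac1{H^2}\left[\la q,dq\ra^2-2\la q,d\hat q\ra^2+\nu^2\right].
\end{equation}
With $e^\phi=-2H$ this can also be written as
\begin{equation}\label{split}
g=\bar g+\tfrac14d\phi^2+H^{-2}\nu^2-{\cal M}(d\hat q,d\hat q)\;,
\end{equation}
where ${\cal M}$ is positive definite and $V_0$, $V_\perp$ are
${\cal M}$-orthogonal. Therefore $(dz,d\phi,\nu)$ is injective on every
totally isotropic subspace of $T\bar Q$. It follows that an isotropic
submanifold with constant $z$ has dimension at most two, and that $z$ is a
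submersion on one of dimension $2n+2$.

\section{The $c$-map and the square of the Hesse potential}

\subsection{A field redefinition}

We introduce the coordinates
\begin{equation}
p=\frac{Jq}{H(q)}\;,\qquad \xi=\hat q-q\;,\qquad
\alpha=\tfrac12\tilde\phi+\la\xi,q\ra\;,
\end{equation}
and the one-form $\eta=d\alpha+\la\xi,d\xi\ra$. Since
$\tilde H'(u)=\la p,u\ra$, the vector $p$ represents the dual coordinates
of \cite{MV}. It is the real part of a rescaled period vector with the
same $z$, and $H(p)=1/H(q)$. From now on $H$, and formula (\ref{top}), are
evaluated at $p$. We define
\begin{equation}
P=H^2\;,\qquad m=HJp\;,\qquad T=\tfrac12HJ+\la\,\cdot\,,Jp\ra Jp\;,
\end{equation}
so that $P'(u)=4\la u,m\ra$, $P''(u,v)=8\la u,Tv\ra$, $dm=2Tdp$ and
$q=-m/P$.

The first two terms of (\ref{MVmetric}) become
$2\la d\xi,dp\ra-2\la p,d\xi\ra^2+H\la d\xi,Jd\xi\ra$. For the others, put
$a=\la q,dq\ra=\la p,dp\ra/P$ and $b=\la q,d\xi\ra=\la d\xi,m\ra/P$. Then
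$\nu=a+2b+\eta$, and they add up to $P[2b^2+2\eta(a+2b)+\eta^2]$.
Altogether
\begin{equation}\label{normal}
\boxed{\;g=2\la d\xi,dp\ra-2\la p,d\xi\ra^2+2\eta\la p,dp\ra
+\tfrac14P''(d\xi,d\xi)+\eta P'(d\xi)+P\eta^2\;.}
\end{equation}
The first three terms are model independent polynomials, and the last
three are linear in $P$. The metric factorizes as
\begin{equation}
g=2\la w,\pi\ra\;,\qquad w=d\xi+\eta p\;,\qquad
\pi=dp+\kappa p+Tw-\eta m\;,\qquad \kappa=\la p,w\ra\;.
\end{equation}
The forms $(w,\pi,\eta)$ are a coframe on $\hat Q$. The generator of
$U(1)$ spans the kernel of $g$, and has $w=\pi=0$ and $\eta=1/H$.

\subsection{Connection and curvature}

Let $\lambda=\la m,w\ra$, and define
\begin{align}
\beta&=\la p,\pi\ra+\tfrac12\lambda+\tfrac14P\eta\;,\nonumber\\
A&=T_w-p\la w,\cdot\,\ra-w\la p,\cdot\,\ra
+\eta\left(p\la p,\cdot\,\ra-T\right)\;.\label{A}
\end{align}
The one-form $A$ takes values in $\mathfrak{sp}(V)$. In appendix
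\ref{App:Structure} we prove
\begin{gather}
dw+A\wedge w-\kappa\wedge w+\eta\wedge\pi=0\;,\qquad
d\pi+A\wedge\pi+\kappa\wedge\pi-\beta\wedge w=0\;,\label{structure}\\
d\eta+2\eta\wedge\kappa=\la w\wedge w\ra\;,\qquad
d\kappa+\eta\wedge\beta=\la\pi\wedge w\ra\;,\label{sl2curv}
\end{gather}
where $\la a\wedge b\ra(X_1,X_2)=\la a(X_1),b(X_2)\ra-\la a(X_2),b(X_1)\ra$.
Thus $(w,\pi)$ identifies the tangent spaces of $\bar Q$ with
$V\otimes\mathbb R^2$, and the Levi-Civita connection is the sum of $A$ and
the $\mathfrak{sl}_2$ connection
$\left(\begin{smallmatrix}-\kappa&\eta\\-\beta&\kappa\end{smallmatrix}\right)$.
The second column of the curvature of the latter is (\ref{sl2curv}).

To tangent vectors $X_r=(w_r,\pi_r)$, $r=1,2$, we associate the
$SL_2$-invariant tensor
\begin{equation}
\varepsilon=\varepsilon(X_1,X_2)=\pi_1w_2-\pi_2w_1\in S^2V\;.
\end{equation}
We need two properties of the curvature $R$. The first is
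\begin{equation}\label{Rtop}
g(R(X_1,X_2)X_1,X_2)=\tfrac18P''''(\varepsilon,\varepsilon)
+\mbox{terms depending on the 3-jet of }\cF\;.
\end{equation}
Indeed, fourth derivatives enter $dA+A\wedge A$ only by differentiating
$T_w$ along $dp=\pi-\kappa p-Tw+\eta m$. By (\ref{top}) the terms with $p$
and $m$ contain no $\cF^{(4)}$. Nor does the term with $Tw$, because
$dz(Tw)=-\frac i2H\,dz(w)$ and the result is antisymmetrized. The term
with $\pi$ gives (\ref{Rtop}).

The second property is exact. Let $X_1=(0,a)$, and let $w_2=t$ with
$\la a,t\ra=0$. Lift both vectors to $\hat Q$ with $\eta=0$. Then
$A(X_1)=0$, and $dw$ and the two-forms (\ref{sl2curv}) vanish on
$(X_1,X_2)$. So $R(X_1,X_2)$ acts on $X_1$ by the derivative along $a$ of
$T_t-p\la t,\cdot\,\ra-t\la p,\cdot\,\ra$, and
\begin{equation}\label{Rexact}
g(R(X_1,X_2)X_1,X_2)=\tfrac18P''''(a,a,t,t)\;.
\end{equation}

\subsection{BPS submanifolds}

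A totally isotropic submanifold $L$ of dimension $2n+2$ is automatically
totally geodesic. The argument is standard: on $L$ the tensor
$g(\nabla_{X_1}X_2,X_3)$ is symmetric in its first two arguments and
antisymmetric in its last two, so it vanishes, and $TL^\perp=TL$.

The BPS ansatz of \cite{MV} says that $\xi$ and $\alpha$ are constant. The
corresponding submanifolds have tangent spaces $\{w=0\}$, which are of the
form $V\otimes h$ with $h\in\mathbb R^2$. On the generator of $U(1)$ the
$\mathfrak{sl}_2$ connection is
$\left(\begin{smallmatrix}0&1/H\\-H/4&0\end{smallmatrix}\right)$, with
square $-\frac14$. Hence $h$ passes through all real directions as the
phase varies, and any given $V\otimes h$ equals $\{w=0\}$ for a suitable
phase.

We call a connected totally geodesic submanifold \emph{BPS} if one of its
tangent spaces lies in some $V\otimes h$. By parallel transport this then
holds at all its points, and the submanifold is locally contained in one
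of the submanifolds just described. The tensor $\varepsilon$ detects this
property:
\begin{quote}
$(*)$ \ A subspace of $V\otimes\mathbb R^2$ of dimension at least two on
which $\varepsilon$ vanishes is contained in some $V\otimes h$.
\end{quote}
To see this, read $\pi_1w_2=\pi_2w_1$ as an equation between polynomials.
If $w_1$ and $\pi_1$ are independent, unique factorization makes $X_2$ a
multiple of $X_1$. So the subspace contains a vector $e\otimes h\neq0$,
and $\varepsilon(e\otimes h,X_2)=0$ gives $X_2\in V\otimes h$.

\section{Generic prepotentials}\label{Sec:Generic}

\subsection{General discussion}

Let $N=16n+21$. The space of $N$-jets of holomorphic functions $\cF$,
including the base point $z$, is a real vector space. Our main result is
the following.

\medskip\noindent{\bf Theorem 1.} \emph{The space of $N$-jets contains a
closed semi-algebraic subset ${\cal Z}$, of real codimension greater than
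$2n$, with the following property. If no jet of $\cF$ lies in ${\cal Z}$,
then every connected, totally geodesic, totally isotropic submanifold
$L\subset\bar Q$ which is not BPS is either a geodesic, or a surface on
which $z$ is constant.}

\emph{For any $\cF$, the hypothesis holds for $\cF+G$ for almost every
polynomial $G$ of degree at most $N$.}\medskip

As ${\cal Z}$ is closed, the hypothesis is also stable under small
perturbations on compact sets. One-dimensional non-BPS submanifolds with
running scalars always exist, since any null vector with $dz\neq0$ which
lies in no $V\otimes h$ generates one.

The strategy is to show that the tensor $\varepsilon$ of two tangent
vectors of $L$ vanishes, and then to apply $(*)$. We remove its components
one by one. For the first two, a non-zero value would impose arbitrarily
many conditions on $\cF$ along a geodesic. The others are removed by the
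model independent part of the connection.

We lift geodesics to $\hat Q$ with $\eta=0$, write $\nabla=d+A$, and set
\begin{equation}\label{chi}
\theta=(dp)_\perp\;,\qquad
\chi=\theta+HJw_\perp=\pi_\perp+\tfrac12HJw_\perp=HJ(d\hat q)_\perp\;.
\end{equation}
Note that $\theta=0$ if and only if $dz=0$. For $u,v\in V_\perp$ we have
\begin{equation}\label{frame}
(\nabla p)_\perp=\chi\;,\qquad(\nabla(Jp))_\perp=J\chi\;,\qquad
\la u,(\nabla J)v\ra=\tfrac12H'''(\chi,u,v)\;.
\end{equation}
The first two follow from $Ap=2Tw+\kappa p$ and $(Am)_\perp=-Pw_\perp$,
where we use (\ref{Tm}). For the third, the $V_\perp$-block of $A$ is
$\frac12HJ_w$ plus a multiple of $J$. Differentiating $J^2=-1$ and using
the symmetry of $H'''$ gives $J_wJ=-JJ_w=J_{Jw}$. So the $V_\perp$-block
of $\nabla J$ is $J_\theta+HJ_{Jw}=J_\chi$. By (\ref{frame}), the $V_0$-part
of $\nabla u$, for a section $u$ of $V_\perp$, is determined by $u$ and
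$\chi$ and involves no third derivatives of $\cF$.

\subsection{Counting conditions along a geodesic}

Along a geodesic with velocity $X$, consider two parallel vectors
$X_1,X_2$, and a section $u$ of $V_\perp$ with $(\nabla u)_\perp=0$. We
call $(Y^0,X,X_1,X_2,u)$ the \emph{data}. They consist of at most $14n+16$
real numbers. Together with $z$ they evolve by ordinary differential
equations which are rational in the data and the 3-jet of $\cF$.

Let $r=3$ or $r=4$, and consider a function of the form
\begin{equation}\label{Phi}
\Phi=\Im\left[\cF^{(r)}(\varsigma)\right]+\Phi_0\;,
\end{equation}
where $\varsigma\in S^r\mathbb C^n$ and $\Phi_0$ are rational in the data
and the $(r-1)$-jet. Its $j$-th derivative along the geodesic is
\[
\Im\left[\cF^{(r+j)}(\varsigma\,\dot z^{\,j})\right]
+\mbox{terms depending on the data and the $(r+j-1)$-jet}\;.
\]
Suppose that $\Phi$ vanishes along the geodesic, and that $\varsigma\neq0$
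and $\dot z\neq0$ at some point. Then $\varsigma\,\dot z^{\,j}\neq0$. For
each $j=1,\ldots,N-r$ we therefore obtain a non-trivial affine equation for
$\cF^{(r+j)}$, which does not occur in the preceding equations. The
pairs of jets and data with these properties form a semi-algebraic set of
codimension at least $N-4$. Its projection to the space of jets has
codimension at least $N-4-(14n+16)=2n+1$.

We will use two particular functions $\Phi$, and define ${\cal Z}$ as the
closure of the union of the two projections. Taking the closure does not
change the dimension of a semi-algebraic set.

The map sending $(z,G)$ to the $N$-jet of $\cF+G$ at $z$ is a
diffeomorphism onto its image, which is open. So the preimage of ${\cal Z}$
has codimension greater than $2n$, and its projection to the space of
polynomials $G$ has measure zero. This proves the last statement of
Theorem 1.

\subsection{Vanishing of $\varepsilon$}

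Assume now that the jets of $\cF$ avoid ${\cal Z}$, that $\dim L\geq2$, and
that $z$ is not constant on $L$. By the remark after (\ref{split}), it
remains to prove that $L$ is BPS.

\subsubsection*{The form $\chi$ does not vanish}

Suppose that $\chi$ vanishes on an open subset of $L$ containing a tangent
vector $X$ with $\theta(X)\neq0$. Along the geodesic generated by $X$ we
have $\dot{\hat q}\in V_0$. Define $s\in V_0$ by
${\cal M}(\dot{\hat q},\cdot\,)=\la s,\cdot\,\ra$. The geodesic equations of
(\ref{split}) for $\tilde\phi$ and $\hat q$ say that $\dot s$ is a constant
multiple of $\dot{\hat q}$, so $\dot s\in V_0$. Writing $s=(a+bJ)p$ we
find $0=\dot s_\perp=(a+bJ)\theta(X)$, hence $s=0$ and $\dot{\hat q}=0$. Then
(\ref{split}) gives $g(X,X)>0$, a contradiction.

We may therefore restrict to an open subset of $L$ where neither $\theta$
nor $\chi$ vanishes on the tangent spaces. Take any point of it, and
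tangent vectors $X,X_1,X_2$ of $L$ with $\theta(X)\neq0\neq\chi(X)$.
Transport $X_1,X_2$ along the geodesic generated by $X$. They remain
tangent to $L$, and $\varepsilon=\varepsilon(X_1,X_2)$ satisfies
$\nabla\varepsilon=0$. We decompose
\[
\varepsilon=\varepsilon_\perp+p\,e_1+(Jp)\,e_2+\varepsilon_0\;,\qquad
\varepsilon_\perp\in S^2V_\perp\;,\quad e_1,e_2\in V_\perp\;,\quad
\varepsilon_0\in S^2V_0\;.
\]

\subsubsection*{The component $\varepsilon_\perp$}

Since $L$ is totally geodesic and isotropic, the function
$\Phi=g(R(X_1,X_2)X_1,X_2)$ vanishes along the geodesic. By (\ref{top}) and
(\ref{Rtop}) it has the form (\ref{Phi}) with $r=4$, where $\varsigma$ is
a non-zero multiple of the square of
$\sigma=(dz\otimes dz)(\varepsilon)\in S^2\mathbb C^n$. This is the first
function used to define ${\cal Z}$. Hence $\sigma=0$ along the geodesic.

Now identify $S^2V$ with $\mathfrak{sp}(V)$. Then $\sigma=0$ means that
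$\varepsilon_\perp$ commutes with $J$, so that $\la Ju,\varepsilon u\ra=0$
for all $u\in V_\perp$. Differentiating this with $(\nabla u)_\perp=0$, we
obtain from (\ref{frame})
\[
H'''(\chi(X),u,\varepsilon_\perp u)
+\mbox{terms depending on the data and the 2-jet}=0\;.
\]
The left-hand side is our second function (\ref{Phi}). It has $r=3$, and
$\varsigma$ is a non-zero multiple of
$dz(\chi(X))\,dz(u)\,dz(\varepsilon_\perp u)$. This product is non-zero
whenever $\varepsilon_\perp u\neq0$. Therefore $\varepsilon_\perp=0$, for
all pairs of tangent vectors at all points of our open set.

\subsubsection*{The remaining components}

We can now differentiate along an arbitrary tangent vector $X$ of $L$. By
(\ref{frame}), the $S^2V_\perp$-component of $\nabla\varepsilon=0$ is
\[
\chi(X)\,e_1+(J\chi(X))\,e_2=0\;.
\]
If $\chi(X)\neq0$, this implies $e_1=-Je_2$ and $e_2\in\mathbb R\chi(X)$.
Suppose that $e_2\neq0$. Then $\chi(TL)$ is one-dimensional, and $e_1,e_2$
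are independent.

Apply $(*)$ to the projection of $TL$ to $V_\perp\otimes\mathbb R^2$. This
projection is one-dimensional or lies in some $V_\perp\otimes h$. By
(\ref{chi}), $\chi$ is injective on $V_\perp\otimes h$, so the projection is
one-dimensional in either case. The mixed component of $\varepsilon$
therefore equals that of $\varepsilon(X',X'')$ for some $X',X''\in TL$
with $X''\in V_0\otimes\mathbb R^2$. The null vectors of this
four-dimensional space are decomposable, so $X''=e\otimes h'$ with
$e\in V_0$. The mixed component is then the product of $e$ with a single
vector of $V_\perp$. This makes $e_1,e_2$ dependent, a contradiction.

Thus $\varepsilon=\varepsilon_0$ throughout the open set. The mixed
component of $\nabla\varepsilon=0$ is obtained by applying the map
$p\mapsto\chi(X)$, $Jp\mapsto J\chi(X)$ to one index of $\varepsilon_0$.
This map is injective for $\chi(X)\neq0$, so $\varepsilon_0=0$. By $(*)$ the
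submanifold $L$ is BPS, and Theorem 1 is proved.

\section{Submanifolds of maximal dimension}\label{Sec:Max}

\subsection{General discussion}

For an arbitrary prepotential, a non-BPS submanifold of maximal dimension
imposes an algebraic condition on the fourth derivative of $P$. Below,
$I^\perp$ denotes the symplectic complement of a subspace $I\subset V$.

\medskip\noindent{\bf Proposition.} \emph{Let $L$ be totally isotropic of
dimension $2n+2$, and not BPS. At each of its points there are a phase and
an isotropic subspace $0\neq I\subset V$ such that}
\begin{equation}\label{cond}
P''''(I,I,I^\perp,I^\perp)=0\;.
\end{equation}

Let $W$ be the tangent space. For $0\neq h\in\mathbb C^2$ put
$K_h=\{a\in V_{\mathbb C}:a\otimes h\in W_{\mathbb C}\}$. Let
$X_h\in V_{\mathbb C}$ be the contraction of $X\in W_{\mathbb C}$ with $h$
by the area form. Since $W$ is maximally isotropic, $K_h^\perp$ is the
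image of $X\mapsto X_h$, and $\la K_h,K_{h'}\ra=0$ for independent $h,h'$.
For real $h$ we choose the phase in which $X_h=w(X)$. Then (\ref{Rexact})
gives
\[
P''''(K_h,K_h,K_h^\perp,K_h^\perp)=0\;.
\]
So it suffices to find a real $h$ for which $K_h$ or $K_h^\perp$ is non-zero
and isotropic. The dimension of $K_h$ is constant except for finitely many
directions $h$, where it jumps.

Suppose first that there are no jumps. The determinant of $X\mapsto X_h$
vanishes for some complex $h$, so all $K_h$ are non-zero. Taking $h'\to h$
shows that they are isotropic, and any real $h$ will do.

Suppose instead that the dimension jumps at $h$. For $X_1,X_2\in W$ the
operator $R(X_1,X_2)$ preserves $W$. The one-parameter group generated by
its $\mathfrak{sl}_2$ part therefore permutes the finitely many jumps, and
so fixes each of them. By (\ref{sl2curv}), extended polynomially to complex
$h$, this means $\la X_{1h},X_{2h}\ra=0$. Thus $K_h^\perp$ is isotropic. If
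$h$ and $\bar h$ were independent, we would have
$K_{\bar h}\subset K_h^\perp\subset K_h$ and conversely. Then
$W_{\mathbb C}=K_h\otimes\mathbb C^2$, which has no jumps. So $h$ can be
taken real, and $K_h^\perp\neq0$ because $L$ is not BPS. This proves the
proposition.

\subsection{Models with one vector multiplet}

\noindent{\bf Theorem 2.} \emph{Let $n=1$, and let the special K\"ahler
manifold be connected. Then $\bar Q$ contains a non-BPS totally isotropic
submanifold of dimension four if and only if the model is locally
symplectically equivalent to $F=iY^0Y^1$ or to $F=(Y^1)^3/Y^0$.}\medskip

In particular there is none for the quintic. Existence in the two special
models is shown in section \ref{Sec:Examples}. For the converse we use
the expansion derived in appendix \ref{App:Quartic}. There are complex
linear coordinates on $V$ in which the symplectic form is proportional to
$\Im(y_0\bar y_0'+y_1\bar y_1')$, and $P''''$ is proportional to the quartic
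\begin{equation}\label{quartic}
(|y_0|^2-|y_1|^2)^2+\tfrac43\Re(Cy_0y_1^3)-|C|^2|y_1|^4+\Re(Dy_1^4)\;.
\end{equation}
Here $C$ is the normalized Yukawa coupling and $D$ involves its derivative.

Let $e\in V_{\mathbb C}$ have components $y=(\mu,0)$ and
$\bar y=(\bar b_0,\bar b_1)$. It lies in $I^\perp_{\mathbb C}$ if and only if
\begin{equation}\label{orth}
\bar b_0f_0+\bar b_1f_1=\mu\bar f_0\qquad\mbox{for all }f\in I\;.
\end{equation}
The coefficient $D$ drops out of $P''''(f,f,e,\bar e)=0$, which reads
\begin{equation}\label{E}
2|Cf_1b_1|^2-2\Re(\mu Cf_1^2b_1)
=(|f_0|^2-|f_1|^2)(|\mu|^2+|b_0|^2-|b_1|^2)+4|f_0b_0|^2\;.
\end{equation}

Let $\dim I=1$. Taking $\mu=1$, $b_1=0$ and $b_0$ a phase which solves
(\ref{orth}) gives $|f_1|^2=3|f_0|^2$. Taking $\mu=0$ and
$b=(\bar f_1,-\bar f_0)$ then gives $|C|^2=\frac43$.

Let $\dim I=2$. A Lagrangian plane is the fixed set of
$y\mapsto B\bar y$ for a symmetric unitary matrix $B$. By changing the
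phases of $y_0,y_1$ we can make $B$ a real reflection. Then $I$ is spanned
by $(\cos\vartheta,\sin\vartheta)$ and $i(-\sin\vartheta,\cos\vartheta)$,
with $0\leq\vartheta\leq\pi/4$, and (\ref{orth}) holds for $\mu=1$ and
$b=(\cos2\vartheta,\sin2\vartheta)$. With $M=Cb_1$, equation (\ref{E})
becomes
\[
(|M|^2+b_0^2)|f_1|^2-\Re(Mf_1^2)=3b_0^2|f_0|^2\qquad(f\in I)\;.
\]
This excludes $\vartheta=0$. The off-diagonal component of this identity of
quadratic forms shows that $M$ is real. The diagonal components are
\[
M^2\mp M+b_0^2=3b_0^2\,\frac{1\pm b_0}{1\mp b_0}\;.
\]
Their difference gives $M=-6b_0^3/(1-b_0^2)$, and their sum then gives
$b_0^2(4b_0^2-1)(5b_0^2+1)=0$. So either $b_0=0$ and $C=0$, or $b_0=\frac12$,
$M=-1$ and $|C|^2=\frac43$.

Since $L$ projects onto an open set, analyticity shows that $|C|^2$ equals
$0$ or $\frac43$ everywhere. In the first case $F_{IJK}=0$ and the
prepotential is quadratic. In the second case the curvature is constant by
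(\ref{K}), and a choice of coordinate and K\"ahler gauge gives
$e^{-\cal K}=(1-|z|^2/3)^3$. This Hermitian form has rank four, so the
period vector is a twisted cubic. We arrive at the model $(Y^1)^3/Y^0$,
the second of the two symmetric models with $n=1$ \cite{CVP}.

\subsection{Examples}\label{Sec:Examples}

The form (\ref{normal}) reduces the construction of examples to one
equation. Let $\xi(s)$, $s\in\mathbb R^k$, $k\geq1$, parametrize an
isotropic submanifold of $V$, and choose $\alpha(s)$ such that $\eta=0$.
Given a one-form $c=c_i(s)ds^i$, we impose the $k$ linear conditions
\begin{equation}\label{ansatz}
\la p,\partial_i\xi\ra=c_i(s)\;.
\end{equation}
This defines a submanifold of dimension $2n+2$. It is transverse to the
$U(1)$ orbits because $\eta=0$. Its tangent spaces meet $\{w=0\}$ in
dimension $2n+2-k$, which is neither $0$ nor $2n+2$, so it is not BPS.
Differentiating (\ref{ansatz}) and substituting into (\ref{normal}), we see
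that it is totally isotropic if and only if on it
\begin{equation}\label{star}
\tfrac18P''(\partial_i\xi,\partial_j\xi)
=\partial_{(i}c_{j)}+c_ic_j-\la p,\partial_i\partial_j\xi\ra\;.
\end{equation}

\subsubsection{Models of the form $F=iY^0Y^1+G(Y^1,\ldots,Y^n)$}

Let $G$ be any holomorphic function which is homogeneous of degree two. At
$Y^1=1$ we have $e^{-\cal K}=-4\Re Y^0-K_G$, where $K_G$ is a K\"ahler
potential for $2\Im G_{ij}$, $i,j\geq2$. So $\bar g$ is positive whenever
$\Im G_{ij}$ is positive and $\Re Y^0$ is sufficiently negative. Every
rigid special K\"ahler geometry of dimension $n-1$ occurs in this way.

A variation of $Y^0$ changes only $Y^0$ and $F_1$, with
$\delta F_1=i\delta Y^0$. The real parts of these variations form a constant
isotropic plane $I$, on which $J$ acts by a constant complex structure.
Hence for $t\in I$
\[
\tfrac18P''(t,t)=\tfrac12H\la t,Jt\ra+\la t,Jp\ra^2=\la p,Jt\ra^2\;.
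\]
We let $\xi$ range over $I$, with a complex linear coordinate $s\neq0$, and
take $c=\Re(ds/s)$. The right-hand side of (\ref{star}) is
\[
-\Re(t^2/s^2)+(\Re(t/s))^2=(\Im(t/s))^2=c(Jt)^2\;,
\]
which equals the left-hand side by (\ref{ansatz}). Condition
(\ref{ansatz}) determines $s$ in terms of $Y^1\neq0$.

\emph{Every model in this family therefore has a non-BPS submanifold of
maximal dimension.} For $n=1$ this is the quadratic model. For $n\geq2$ and
non-quadratic $G$ the model is not quadratic in any frame. It is not cubic
either, because its Yukawa coupling has the kernel $\partial/\partial Y^0$,
whereas that of a cubic model has none. So the alternative of Theorem 2
does not extend to $n\geq2$.

\subsubsection{Cubic prepotentials}

Let $F=f(Y^i)/Y^0$ with $f=\frac16c_{ijl}Y^iY^jY^l$ real, and write
$p=(p^0,p^i;p_0,p_i)$. Since $H$ is phase invariant, we may compute it by
taking $p=\Im(Y^I,F_I)$. The choice $Y^i=yp^i$, $Y^0=y^2/r$, with $y=x+i$ and
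$x,r$ real, gives
\[
p^0=\frac{2x}r\;,\qquad p_0=\frac{r^2f(p^i)}{|y|^2}\;,\qquad p_i=0\;,\qquad
H=-\frac{4rf(p^i)}{|y|^2}\;.
\]
Therefore
\begin{equation}
P\big|_{p_i=0}=16\,p_0f(p^i)-4(p^0p_0)^2\;.
\end{equation}
We take the Lagrangian cone $\xi=\rho\,(1,k^i;-f(k),\partial_if(k))$, with
$\rho,k^i$ real, and $c=d\rho/(2\rho)$. Axion shifts act linearly on $V$,
preserve $P$ and translate $k$, so it suffices to check (\ref{star}) at
$k=0$. There (\ref{ansatz}) reads $p_0=-1/(2\rho)$, $p_i=0$. Both sides of
(\ref{star}) equal $-1/(4\rho^2)$ for the $\rho\rho$-component, $0$ for the
mixed components, and $-\rho\,c_{ijl}p^l$ for the $ij$-components.

The slice $k=p^0=0$ is the axion-free non-BPS submanifold of \cite{MV}.
For cubic $f$ the latter thus extends from dimension $n+1$ to dimension
$2n+2$. The parametrization of $p$ is that of the composite non-BPS system
\cite{BR,BK}, which was formulated for symmetric models. We do not claim
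this system as new, but note that the above check does not use the Jordan
identity.

\section{Conclusions and Outlook}

The temporal $c$-map is linear in the square of the Hesse potential, and
this gives direct access to its curvature. We have used it to show that,
for a generic prepotential, totally geodesic, totally isotropic
submanifolds with running scalars are either BPS or single geodesics. The
known non-BPS families are therefore properties of special prepotentials.
For $n=1$ we have determined all models in which such a family has maximal
dimension.

We have not classified the exceptional prepotentials for $n\geq2$. They
must satisfy (\ref{cond}), and they include the two classes of section
\ref{Sec:Examples}. Theorem 1 does not exclude solutions which lie in no
totally geodesic isotropic submanifold, such as those with a curved base
space. Finally, it remains to determine which harmonic maps into the new
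submanifolds lift to regular black holes.

\appendix

\section{The structure equations}\label{App:Structure}

From the definition of $T$ we have $\la p,m\ra=P$ and
\begin{equation}\label{T2}
Tp=\tfrac32m\;,\qquad Tm=-\tfrac12Pp\;,\qquad
4T^2u=-Pu-2\la u,m\ra p-2\la p,u\ra m\;.
\end{equation}
Moreover $T_uv=T_vu$ and $T_p=2T$. Differentiating the second identity
gives
\begin{equation}\label{Tm}
T_mw=T_wm=\lambda p+\kappa m\;.
\end{equation}
Since $T_{Tu}v-T_{Tv}u=(T^2)_vu-(T^2)_uv$, differentiating the third gives
\begin{equation}\label{TT}
T_{Tw}\wedge w=\tfrac12\la w\wedge w\ra m-\tfrac12\lambda\wedge w
-\kappa\wedge Tw\;.
\end{equation}

We substitute $d\xi=w-\eta p$ and $dp=\pi-\kappa p-Tw+\eta m$ into
$d\eta=\la d\xi\wedge d\xi\ra$, $d\kappa=\la dp\wedge d\xi\ra$ and
$dw=d\eta\,p-\eta\wedge dp$. This yields (\ref{sl2curv}) and
\[
dw=\la w\wedge w\ra p-\eta\wedge(\kappa p-Tw+\pi)\;.
\]
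As $T_w\wedge w=0$, this is the first equation in (\ref{structure}). For
the second we start from
\[
d\pi=d\kappa\,p-\kappa\wedge dp+T_{dp}\wedge w+T\,dw-d\eta\,m
+2\eta\wedge T\,dp\;,
\]
add $A\wedge\pi+\kappa\wedge\pi-\beta\wedge w$, and sort the terms by type:
\begin{align*}
\pi\wedge w:\quad&\left(\la\pi\wedge w\ra-\la w\wedge\pi\ra\right)p
+T_\pi\wedge w+T_w\wedge\pi-w\wedge\la p,\pi\ra-\la p,\pi\ra\wedge w\;,\\
\eta\wedge\pi:\quad&\eta\wedge\left(-\la p,\pi\ra p-T\pi+2T\pi
+\la p,\pi\ra p-T\pi\right)\;,\\
w\wedge w:\quad&\tfrac12\la w\wedge w\ra m-\tfrac12\lambda\wedge w
-\kappa\wedge Tw-T_{Tw}\wedge w\;,\\
\eta\wedge w:\quad&\eta\wedge\left(T_mw-\tfrac12\lambda p-\tfrac32\kappa m
-T^2w-\tfrac14Pw\right)\;.
\end{align*}
The first two lines vanish identically, the third by (\ref{TT}), and the
fourth by (\ref{T2}) and (\ref{Tm}).

\section{The fourth derivative of $P$ for $n=1$}\label{App:Quartic}

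Normalize the base point to $H=-1$. Using $J$ at this point, identify $V$
with $\mathbb C^2$ such that the base point is $(1,0)$, and $-\frac12H''$ is
the real part of the Hermitian form $(u,v)=u_0\bar v_0-u_1\bar v_1$. The
symplectic form is proportional to its imaginary part.

The period vectors form a Lagrangian cone in
$V_{\mathbb C}=V^{1,0}\oplus V^{0,1}$ which is tangent to $V^{1,0}$. So they
are the pairs $u+\bar v$ with $(\,\cdot\,,v)=\partial\varphi(u)$, where
\[
\varphi=u_0^2\left(-\tfrac16Cz^3+O(z^4)\right)\;,\qquad z=u_1/u_0\;,
\]
is holomorphic. The real part is $p=u+v$, and $-H=(u,u)-(v,v)$. We have
$(u,v)=2\varphi(u)$ by homogeneity. Up to terms of fifth order in the
distance from the base point, $\varphi(u)=\varphi(p)-(v,v)$ and
$(v,v)=-\frac14|C|^2|p_1|^4$. Hence to this order
\[
-H=(p,p)-4\Re\varphi(u)-2(v,v)=(p,p)-4\Re\varphi(p)-\tfrac12|C|^2|p_1|^4\;,
\]
and, for some constant $D$,
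\[
P=(p,p)^2+\tfrac43\Re(C\bar p_0p_1^3)-|C|^2|p_1|^4+\Re(Dp_1^4)\;.
\]
Setting $y_0=\bar p_0-1$ and $y_1=p_1$, the quartic part is (\ref{quartic}),
and the symplectic form is as stated there. Evaluating $-H$ at $u=(1,z)$
gives
\begin{equation}\label{K}
e^{-\cal K}\propto1-|z|^2+\tfrac14|C|^2|z|^4+O(|z|^5)\;,
\end{equation}
so the Gaussian curvature is a fixed multiple of $|C|^2-2$.

\end{document}
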